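\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Boundedness of Bers slices of correspondences]{Critical points and the boundedness of\\ Bers slices of algebraic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
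Luo, Mj and Mukherjee proved that the matings of a fixed polynomial in the principal hyperbolic component with punctured sphere groups form a pre-compact subset of the character variety of correspondences. We give a short direct proof. The rational map that defines a mating is written in terms of a single univalent function on the disk. Multiplying the critical points of the rational map gives a formula for the modulus of the derivative of this function at the origin, and compactness then follows from the Koebe theorems. The resulting bound is explicit, and the argument extends to genus zero orbifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bers showed that the quasi-Fuchsian groups with one end held fixed form a bounded subset of the character variety \cite{Ber70}. This gives a compactification of Teichm\"uller space by Kleinian groups. Algebraic correspondences provide a setting in which the fixed end can be replaced by a polynomial. The first matings of groups with polynomials were found by Bullett and Penrose \cite{BP94}. Mj and Mukherjee \cite{MM25} later mated every Fuchsian group uniformizing a sphere $S_{0,d+1}$ with $d+1\geq 3$ punctures with every polynomial $P$ in the principal hyperbolic component $\cH_{2d-1}$ of degree $2d-1$.

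Each of these matings is a correspondence defined by a rational map of degree $2d$. As the group runs over $\Teich(S_{0,d+1})$, the matings with $P$ sweep out the \emph{Bers slice} $\fB(P)$ in the \emph{character variety} $\Rat_{2d}(\C)/\!\!\sim$. We recall the definitions in \S\ref{background_sec}.

\subsection*{Pre-compactness of Bers slices}
The purpose of this paper is to give an elementary proof of the following theorem of Luo, Mj and Mukherjee \cite[Theorem~A and Theorem~7.1]{LMM25}, which answers the first part of \cite[Question~7.3]{MM25}.

\begin{thmx}\label{main_thm}
Let $d\geq 2$ and $P\in\cH_{2d-1}$. The closure of $\fB(P)$ in $\Rat_{2d}(\C)/\!\!\sim$ is compact, and it is contained in the regular locus $\Rat^{reg}_{2d}(\C)/\!\!\sim$.
\end{thmx}

\subsection*{Uniform bounds and genus zero orbifolds}
On its filled Julia set, $P$ is conformally conjugate to a Blaschke product $B$ with $B(0)=0$, which is unique up to conjugation by rotations. Let $\rho(P)<1$ be the largest modulus of a zero of $B$. Our proof is effective, and it gives two complements with little extra work. The second was indicated in \cite{LMM25}.

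\begin{thmx}\label{complement_thm}
The conclusions of Theorem~\ref{main_thm} also hold for
\begin{enumerate}[leftmargin=*]\upshape
\item the union of the slices $\fB(P)$ with $P\in\cH_{2d-1}$ and $\rho(P)\leq\rho$, for each $\rho<1$;
\item the Bers slices of the genus zero orbifolds of \cite{MM25}, in the character variety of the appropriate degree.
\end{enumerate}
\end{thmx}

The other results of \cite{LMM25}, on homeomorphisms between slices and on external fibers, are not treated here.

\subsection{Comments on the proofs}
The difficulty in Theorem~\ref{main_thm} is that the degree of the rational maps might drop in the limit. In \cite{LMM25} this is excluded by contradiction. A divergent sequence is shown to have two rescaling limits, whose degrees, holes and critical points are then determined. These limits produce a superattracting fixed point, which is incompatible with an invariant ray of $B$. The argument draws on the degeneration theory of rational maps \cite{DeM05,Luo21} and on Carath\'eodory limits of proper maps \cite{McM94}.

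We replace all of this by one identity. The rational map $R$ of a mating is an explicit product formed from the values of a univalent function $\psi:\D\to\C$ with $\psi(0)=0$ (Lemma~\ref{formula_lem}). The only possible degeneration is $\psi'(0)\to 0$. The critical points of $R$ are of two kinds. Those of the first kind are the $\psi$-images of the critical points of $B$. Those of the second kind depend on the group in a complicated way, but they are permuted by $z\mapsto 1/z$, so their product has modulus one. Computing the leading term of $R'$ at the origin in two ways therefore expresses $|\psi'(0)|$ through values of $\psi/\psi'(0)$ at points that depend only on $B$ (Proposition~\ref{key_prop}). The growth theorem bounds this expression from below.

The only result on matings that we use is the construction of the slice, Theorem~\ref{mating_thm}. Nothing proved in \cite{LMM25} is assumed.

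\subsection{Connections with related work}
Several ingredients have precedents. The symmetry of the critical points is in \cite[\S 4]{MM25}; we include a short proof. For $P(z)=z^{2d-1}$, the map $R$ is a Laurent polynomial, and Vieta's formulas determine its last coefficient \cite[\S 7.1]{MM25}. This gives boundedness of that one slice \cite[\S 7.3]{LMM25}. A fixed last coefficient also appears in the antiholomorphic Bers slices of \cite{LzMM22}. Proposition~\ref{key_prop} extends this computation to all $P$, and is the new step.

Our normalization, and the reduction to a bound on one derivative, follow \cite[\S 7.1, \S 7.2]{LMM25}. The area comparison in Lemma~\ref{area_lem} is adapted from an argument used for a different purpose in \cite[\S 9.2]{LMM25}. Lemma~\ref{closed_lem} is a variant of the closed orbit lemma of \cite[\S 3.2]{LMM25}. For slices of non-algebraic matings, pre-compactness in the weaker Carath\'eodory topology is obtained from normal families in \cite{LMM26}.

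\subsection*{Notation}
$\D$ is the unit disk, $\mathbb{S}^1=\partial\D$, and $\eta(z)=1/z$. Except in \S\ref{orbifold_subsec}, we put $m=2d-1$. Zeros, preimages and critical points are listed with multiplicity.

\section{Matings and the character variety}\label{background_sec}

\subsection{The character variety}
The space $\Rat_{m+1}(\C)$ of rational maps of degree $m+1$ carries the topology of convergence of coefficients, which is that of uniform convergence on $\widehat\C$. A map $R$ in this space defines the correspondence
\[
\Big\{(x,y)\in\widehat\C\times\widehat\C:\ \frac{R(x)-R(\eta(y))}{x-\eta(y)}=0\Big\}
\]
of bi-degree $(m,m)$. Let $C(\eta)$ be the centralizer of $\eta$ in $\PSL_2(\C)$. In the coordinate $t=(z-1)/(z+1)$, the involution $\eta$ is $t\mapsto -t$, and $C(\eta)$ consists of the maps $t\mapsto\lambda t^{\pm1}$ with $\lambda\neq0$. In particular, $C(\eta)$ is transitive on $\widehat\C-\{\pm1\}$.

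Declare $R\sim L\circ R\circ M$ for $L\in\PSL_2(\C)$ and $M\in C(\eta)$. The \emph{character variety} is $\Rat_{m+1}(\C)/\!\!\sim$ with the quotient topology. A map is \emph{regular} if its local degrees at $1$ and $-1$ are both less than $m+1$. The classes of regular maps form the \emph{regular locus}.

\subsection{Matings and Bers slices}
Fix $P\in\cH_m$ and its Blaschke model $B$, of degree $m$ and with $B(0)=0$. A group $\Gamma\in\Teich(S_{0,d+1})$ has a preferred fundamental domain, an ideal $2d$-gon. Let $\Pi$ be its closure in $\overline\D$. The side pairings define the Bowen--Series map $A_\Gamma$ on the closure of $\overline\D-\Pi$.

\begin{theorem}[{\cite[Theorem~A and Proposition~1.2]{MM25}}]\label{mating_thm}
For each $\Gamma$ there is a Jordan curve $\Lambda\subset\widehat\C$, together with homeomorphisms $\phi,\chi$ from $\overline\D$ onto the closures of its two sides, conformal in $\D$, with the following properties. Put $\Omega=\widehat\C-\chi(\Pi)$.
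\begin{enumerate}[leftmargin=*]\upshape
\item There is a continuous map $F:\overline\Omega\to\widehat\C$, meromorphic in $\Omega$, such that $F\circ\phi=\phi\circ B$ and $F\circ\chi=\chi\circ A_\Gamma$.
\item There are a Jordan domain $\fD$ with $\eta(\partial\fD)=\partial\fD$ and a rational map $R$ of degree $m+1$ such that $R:\overline\fD\to\overline\Omega$ is a homeomorphism and $F\circ R=R\circ\eta$ on $\overline\fD$.
\end{enumerate}
\end{theorem}

The map $F$ is the conformal mating of $P$ and $A_\Gamma$, and $R$ is its \emph{uniformizing rational map}. The \emph{Bers slice} $\fB(P)$ is the set of classes $[R]$ obtained as $\Gamma$ varies.

Set $\Phi=(R|_{\overline\fD})^{-1}\circ\phi:\overline\D\to\overline\fD$. We will use only the following three properties.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} $R$ is injective on $\overline\fD$, we have $\eta(\fD)=\widehat\C-\overline\fD$, and $\partial\fD$ has zero area.
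\item\label{M2} $\Phi$ is an embedding that maps $\D$ conformally into $\fD$. On $\overline\D$ we have $R\circ\Phi=\phi$ and $R\circ\eta\circ\Phi=\phi\circ B$.
\item\label{M3} The set $X=\Phi(\mathbb{S}^1)\cap\partial\fD$ has exactly $2d$ points.
\end{enumerate}
For \ref{M1}, note that $\eta$ must exchange the two sides of $\partial\fD$, as otherwise $F$ would be injective. Also, $R(\partial\fD)=\chi(\partial\Pi)$ is a finite union of points and analytic arcs. Property \ref{M2} follows from $F\circ R=R\circ\eta$ and $\phi(\D)\subset\Omega$. For \ref{M3}, the set $R(X)=\Lambda\cap\partial\Omega$ is the $\chi$-image of the set of ideal vertices of $\Pi$.

\subsection{Univalent functions}
Let $\mathcal S$ be the class of univalent maps $f:\D\to\C$ with $f(0)=0$ and $f'(0)=1$. We use the classical Koebe theorems \cite[Chapter~1]{Pom75}: the class $\mathcal S$ is compact for locally uniform convergence, the image of each $f\in\mathcal S$ contains $\{|z|<1/4\}$, and
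\begin{equation}\label{growth_eqn}
\frac{|\zeta|}{4}\leq|f(\zeta)|\leq\frac{|\zeta|}{(1-|\zeta|)^2},\qquad f\in\mathcal S,\ \zeta\in\D.
\end{equation}

Let $\cE$ be the class of univalent maps $\psi:\D\to\C$ such that $\psi(0)=0$ and $\psi(\zeta)\psi(\zeta')\neq1$ for all $\zeta,\zeta'\in\D$. These are the univalent Bieberbach--Eilenberg functions \cite{Bie16}. The next fact is standard.

\begin{lem}\label{compact_lem}
For each $\epsilon>0$, the set $\cE_\epsilon=\{\psi\in\cE:|\psi'(0)|\geq\epsilon\}$ is compact.
\end{lem}
\begin{proof}
A function $\psi\in\cE$ omits $1$, so $|\psi'(0)|\leq4$. By compactness of $\mathcal S$, any sequence $\psi_n\in\cE_\epsilon$ has a subsequence converging to a univalent $\psi$ with $\psi(0)=0$ and $|\psi'(0)|\geq\epsilon$. For $\zeta'\neq0$, the functions $\psi_n(\zeta')\psi_n-1$ have no zeros and their limit is non-constant. By Hurwitz's theorem, the limit has no zeros. Hence $\psi\in\cE_\epsilon$.
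\end{proof}

\section{Pre-compactness of Bers slices}\label{proof_sec}

In this section we prove Theorem~\ref{main_thm}. We first place representatives of the whole slice in a compact subset of $\Rat_{m+1}(\C)$, and then pass to the quotient.

\subsection{Normalization}
Properties \ref{M1}--\ref{M3} persist when $(R,\fD,\Phi,\phi)$ is replaced by $(L\circ R\circ M,\,M^{-1}(\fD),\,M^{-1}\circ\Phi,\,L\circ\phi)$, where $L\in\PSL_2(\C)$ and $M\in C(\eta)$. The point $\Phi(0)$ lies in $\fD$, so it is not fixed by $\eta$. We can therefore choose $M$, and then $L$, so that
\[
\Phi(0)=\infty,\qquad \phi(0)=\infty,\qquad \phi(1/2)=0,\qquad \lim_{z\to\infty}R(z)/z=1.
\]
We call such a map $R$ \emph{normalized}, and put $\psi=1/\Phi$. Then $\psi(\D)\subset\eta(\fD)$, while $\fD$ contains $\eta(\psi(\D))$ and $\infty$. Hence $\psi\in\cE$. Property \ref{M2} now reads
\begin{equation}\label{functional_eqn}
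R\circ\psi=\phi\circ B,\qquad R\circ(1/\psi)=\phi.
\end{equation}

For any $\psi\in\cE$, define
\begin{equation}\label{product_eqn}
R_\psi(z)=\Big(z-\frac{1}{\psi(1/2)}\Big)\,
\frac{\prod_{B(\zeta)=1/2}\,(z-\psi(\zeta))}{\prod_{B(\zeta)=0}\,(z-\psi(\zeta))}.
\end{equation}

\begin{lem}\label{formula_lem}
The assignment $\psi\mapsto R_\psi$ is a continuous map $\cE\to\Rat_{m+1}(\C)$. If $R$ is normalized and $\psi=1/\Phi$, then $R=R_\psi$.
\end{lem}
\begin{proof}
By the definition of $\cE$, no zero of the numerator in \eqref{product_eqn} is a zero of the denominator. So $R_\psi$ has degree $m+1$, and its coefficients are continuous in $\psi$.

By \eqref{functional_eqn}, the local degree of $R$ at $\psi(\zeta)$ equals that of $B$ at $\zeta$, for $\zeta\in\D$. Hence, for $w\in\D$, the $m+1$ preimages of $\phi(w)$ under $R$ are $1/\psi(w)$ and the $m$ points $\psi(\zeta)$ with $B(\zeta)=w$. Taking $w=1/2$ and $w=0$ gives the zeros and the poles of $R$. Since $R(z)/z\to1$ at $\infty$, we get $R=R_\psi$.
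\end{proof}

\subsection{The product of the critical points}
It remains to bound $|\psi'(0)|$ from below.

\begin{lem}\label{cusp_lem}
The set $X$ is $\eta$-invariant and consists of critical points of $R$. If $R$ is normalized, then $\prod_{x\in X}|x|=1$.
\end{lem}
\begin{proof}
Let $x=\Phi(\xi)\in X$. By \ref{M2},
\[
R(\eta(\Phi(\zeta)))=R(\Phi(B(\zeta))),\qquad\zeta\in\overline\D.
\]
For $\zeta=\xi$, both arguments of $R$ lie in $\overline\fD$, where $R$ is injective. So $\eta(x)=\Phi(B(\xi))$, and this point belongs to $X$. For $\zeta\in\D$, the two arguments lie on opposite sides of $\partial\fD$, and both tend to $\eta(x)$ as $\zeta\to\xi$. Thus $R$ is not injective near $\eta(x)$. As $\eta$ permutes $X$, every point of $X$ is critical. If $R$ is normalized, then $0,\infty\notin\partial\fD$, and the last claim follows from $\eta(X)=X$.
\end{proof}

Write $B(\zeta)=\beta\zeta^k+O(\zeta^{k+1})$ with $\beta\neq0$ and $k\geq1$. In $\D$, the map $B$ has $m$ zeros and $m-1$ critical points. Denote the non-zero ones by $b_1,\dots,b_{m-k}$ and $c_1,\dots,c_{m-k}$, respectively. Products over $j$ run from $1$ to $m-k$, and equal $1$ if $k=m$. Define $\epsilon(B)>0$ by
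\begin{equation}\label{epsilon_eqn}
\epsilon(B)^{m-1}=\frac{|\beta|}{k}\prod_j\frac{|c_j|\,(1-|b_j|)^4}{4\,|b_j|^2}.
\end{equation}

\begin{prop}\label{key_prop}
Let $R$ be normalized, and write $\psi=af$ with $a=\psi'(0)$ and $f\in\mathcal S$. Then
\begin{equation}\label{key_eqn}
|a|^{m-1}=\frac{|\beta|}{k}\prod_j\frac{|f(c_j)|}{|f(b_j)|^2}.
\end{equation}
In particular, $|a|\geq\epsilon(B)$.
\end{prop}
\begin{proof}
The map $R$ has $2m$ critical points. By \eqref{functional_eqn}, exactly $m-1$ of them lie in $\psi(\D)$, namely the images of the critical points of $B$. By \ref{M3} and Lemma~\ref{cusp_lem}, the other $m+1$ are the points of $X$.

Write $R=N/D$ as in \eqref{product_eqn}. Then $N'D-ND'$ is monic of degree $2m$, and its roots are the critical points of $R$, including those at multiple poles. Therefore
\[
R'(z)=\frac{z^{k-1}\prod_j(z-\psi(c_j))\,\prod_{x\in X}(z-x)}{z^{2k}\prod_j(z-\psi(b_j))^2}.
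\]
Since $\prod_{x\in X}|x|=1$, we obtain
\begin{equation}\label{first_eqn}
\lim_{z\to0}|z^{k+1}R'(z)|=\prod_j\frac{|\psi(c_j)|}{|\psi(b_j)|^2}=|a|^{k-m}\prod_j\frac{|f(c_j)|}{|f(b_j)|^2}.
\end{equation}

On the other hand, \eqref{functional_eqn} and $R(z)/z\to1$ give
\[
R(\psi(\zeta))=R\Big(\frac{1}{\psi(B(\zeta))}\Big)=\frac{1+O(\zeta)}{a\beta\zeta^k}\qquad\text{as }\zeta\to0.
\]
So the Laurent series of $R$ at $0$ begins with $a^{k-1}\beta^{-1}z^{-k}$, and the limit in \eqref{first_eqn} equals $k|a|^{k-1}/|\beta|$. This proves \eqref{key_eqn}. The lower bound follows from \eqref{growth_eqn}.
\end{proof}

Thus all normalized maps lie in the image of the compact set $\cE_{\epsilon(B)}$ under the continuous map $\psi\mapsto R_\psi$. In particular, their degree cannot drop in a limit.

\subsection{Passing to the character variety}
We now check that limits are regular. Since the character variety is not Hausdorff, we also check that taking the closure in the quotient adds no further points.

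\begin{lem}\label{area_lem}
Suppose that $R_n\to R$ in $\Rat_{m+1}(\C)$, and that each $R_n$ satisfies \ref{M1} for some Jordan domain $\fD_n$. Then the local degree of $R$ at each of $\pm1$ is at most two.
\end{lem}
\begin{proof}
Use a M\"obius coordinate $t$ centered at the given fixed point of $\eta$, in which $\eta(t)=-t$. After post-composing all maps with one M\"obius map, we have $R(t)=ct^e+O(t^{e+1})$ with $c\neq0$. Let $\Delta=\{|t|<r\}$ be a small disk, and put $E_n=\Delta\cap\fD_n$. The sets $E_n$ and $-E_n$ partition $\Delta$ up to a null set, and $R_n$ is injective on $E_n$. Hence, for large $n$,
\[
\int_\Delta\min\big(|R_n'(t)|,|R_n'(-t)|\big)^2\,dA\leq2\int_{E_n}|R_n'|^2\,dA=2\area R_n(E_n)\leq2\pi\sup_\Delta|R_n|^2.
\]
Letting $n\to\infty$, we get the same inequality between the outer terms for $R$. As $r\to0$, these terms are asymptotic to $e\pi|c|^2r^{2e}$ and $2\pi|c|^2r^{2e}$, respectively. So $e\leq2$.
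\end{proof}

\begin{lem}\label{closed_lem}
If $K\subset\Rat_{m+1}(\C)$ is a compact set of regular maps, then its image in $\Rat_{m+1}(\C)/\!\!\sim$ is closed.
\end{lem}
\begin{proof}
Suppose that $S_n=L_n\circ R_n\circ M_n\to S$ in $\Rat_{m+1}(\C)$, where $R_n\in K$, $L_n\in\PSL_2(\C)$ and $M_n\in C(\eta)$. We must show that $S$ is equivalent to a map in $K$. We may assume that $R_n\to R\in K$.

Suppose that $M_n$ has no convergent subsequence in $C(\eta)$. Along a subsequence, $M_n$ then tends to a constant $x\in\{\pm1\}$, locally uniformly off a single point $y$. The local degree of $R$ at $x$ is at most $m$. So, by Rouch\'e's theorem, there is a disk $\Delta$ about $x$ in which $R_n$ takes no value more than $m$ times, for all large $n$. Fix $w\neq S(y)$. The $m+1$ solutions of $S_n=w$ stay away from $y$, so $M_n$ eventually carries all of them into $\Delta$. Then $R_n$ takes the value $L_n^{-1}(w)$ in $\Delta$ as many as $m+1$ times, a contradiction.

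Hence we may assume that $M_n\to M\in C(\eta)$. Evaluating at three points where both $R\circ M$ and $S$ take distinct values, we see that $L_n$ converges to some $L\in\PSL_2(\C)$. Thus $S=L\circ R\circ M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Let $K$ be the closure in $\Rat_{m+1}(\C)$ of the set of normalized uniformizing maps, for all $\Gamma\in\Teich(S_{0,d+1})$. By Lemma~\ref{compact_lem}, Lemma~\ref{formula_lem} and Proposition~\ref{key_prop}, the set $K$ is compact. As $m+1>2$, Lemma~\ref{area_lem} shows that every map in $K$ is regular. The image of $K$ in the character variety is compact, it contains $\fB(P)$ as a dense subset, and it is closed by Lemma~\ref{closed_lem}. It is therefore the closure of $\fB(P)$.
\end{proof}

\section{Uniform bounds and genus zero orbifolds}

We finish with the two parts of Theorem~\ref{complement_thm}.

\subsection{Dependence on the polynomial}

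\begin{prop}\label{uniform_prop}
If all zeros of $B$ lie in $\{|\zeta|\leq\rho\}$, then $\epsilon(B)\geq(1-\rho)^4/8$.
\end{prop}
\begin{proof}
The mean of $|B'|$ over $\mathbb{S}^1$ is $m$. Jensen's formula for $B'(\zeta)/\zeta^{k-1}$ and concavity of the logarithm give
\[
\log\frac{k|\beta|}{\prod_j|c_j|}=\frac1{2\pi}\int_0^{2\pi}\log|B'(e^{i\theta})|\,d\theta\leq\log m.
\]
Since $|\beta|=\prod_j|b_j|$, equation \eqref{epsilon_eqn} yields
\[
\epsilon(B)^{m-1}=\frac{\prod_j|c_j|}{k|\beta|}\prod_j\frac{(1-|b_j|)^4}{4}\geq\frac1m\Big(\frac{(1-\rho)^4}{4}\Big)^{m-1}.
\]
The claim follows from $m\leq2^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complement_thm}, part (1)]
The degree $m$ Blaschke products that fix $0$ and have all their zeros in $\{|\zeta|\leq\rho\}$ form a compact family. The map \eqref{product_eqn} is jointly continuous in $B$ and $\psi\in\cE$. By Propositions~\ref{key_prop} and~\ref{uniform_prop} and Lemma~\ref{compact_lem}, all the normalized maps in question lie in one compact subset of $\Rat_{m+1}(\C)$. Lemmas~\ref{area_lem} and~\ref{closed_lem} now apply as before.
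\end{proof}

\subsection{Genus zero orbifolds}\label{orbifold_subsec}
The orbifolds of \cite[\S 2]{MM25} are indexed by positive integers $n\neq2$ and $p$ with $np\geq3$. Such an orbifold has genus zero and $\lfloor p/2\rfloor+1$ punctures. It has a point of order two if $p$ is odd, and a point of order $n$ if $n\geq3$. The results of \cite{MM25} quoted in Theorem~\ref{mating_thm} hold in this generality. Here $m=np-1$, the map $A_\Gamma$ is the factor Bowen--Series map, and $\Pi$ is a $p$-gon with analytic sides in $\D$ and vertices on $\mathbb{S}^1$. Thus \ref{M1} and \ref{M2} are unchanged, and $X$ has $p$ points.

\begin{proof}[Proof of Theorem~\ref{complement_thm}, part (2)]
The count of critical points in Proposition~\ref{key_prop} is the only step that used the cardinality of $X$. So it suffices to bound $|a|=|\psi'(0)|$ from below on the slice. If $p\leq2$, the Teichm\"uller space is a point and there is nothing to prove.

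Let $p\geq3$. Apart from the $m-1$ critical points in $\psi(\D)$ and one copy of each point of $X$, the map $R$ has $m+1-p$ further critical points $y_i$. They lie in $\C-\psi(\D)$, so $|y_i|\geq|a|/4$ by the one-quarter theorem. In the proof of Proposition~\ref{key_prop}, the right sides of \eqref{first_eqn} and \eqref{key_eqn} acquire the factor $\prod_i|y_i|$. Hence
\[
|a|^{m-1}\geq\epsilon(B)^{m-1}\big(|a|/4\big)^{m+1-p},\qquad\text{that is,}\qquad|a|^{p-2}\geq4^{\,p-m-1}\,\epsilon(B)^{m-1}.
\]
Since $p>2$, this is the required bound.
\end{proof}

\end{document}
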